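\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\wG{\widetilde{G}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\def\Nm{\mathrm{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Tr}{Tr}

\title{An asymptotic formula for counting\\ solvable embedding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $CX(\log X)^{-1/2}+O(X(\log X)^{-3/2})$ of the $D_4$-quartic fields with $|\Delta_K|\leq X$ embed in a dihedral extension of degree $16$, where $C>0$. We obtain similar formulas for double covers of many wreath products $C_2\wr H$, and of $A_4$ and $S_4$ acting on six points. For these covers, this settles the number field version of Serre's problem on the vanishing of a Brauer class. As an application, the number of quartic fields defined by a trinomial $x^4+bx+c$ has order $X(\log X)^{-1/2}$.
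\end{abstract}

\section{Introduction}\label{S:intro}

Let $G\leq S_n$ be a transitive group, and let $\wG$ be a double cover of $G$, that is, a central extension by $\{\pm1\}$, with class $\xi\in H^2(G,\{\pm1\})$. Write $\Gamma$ and $\Gamma_v$ for the absolute Galois groups of $\Q$ and $\Q_v$. A homomorphism $\varphi:\Gamma\to G$ defines an \'etale algebra of degree $n$, with discriminant $\Delta_\varphi$. The embedding problem for $\varphi$ asks whether $\varphi$ lifts to $\wG$, and it is solvable exactly when $\varphi^*\xi$ vanishes in $\Br(\Q)[2]$. How often does this happen?

This is the counterpart, for number fields, of Serre's problem~\cite{serre90} of counting the specializations at which a Brauer class vanishes. For that problem see~\cite{FI,LSm,sofos}, and for central extensions as Brauer classes on the stack $BG$ see~\cite{LSa}.

We are concerned here with non-abelian $G$, and we begin with the dihedral group $D_4\leq S_4$ of order $8$.

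\begin{theorem}\label{T:1}
Let $\wG$ be the dihedral or the generalized quaternion group of order $16$. The number of isomorphism classes of $D_4$-quartic fields with $|\Delta_K|\leq X$ that lie in a Galois extension of $\Q$ with group $\wG$ is
$$
C\,\frac{X}{(\log X)^{1/2}}+O\left(\frac{X}{(\log X)^{3/2}}\right),
$$
where
$$
C=\sum_{[k:\Q]=2}\left(\frac{\zeta_k^*(1)}{\pi}\right)^{1/2}\mu_\infty(k)\prod_p\Bigg(\mu_p(k)\prod_{\fp\mid p}\left(1-\frac1{\Nm\fp}\right)^{1/2}\Bigg)>0\,.
$$
\end{theorem}

Here $\zeta_k^*(1)$ is the residue of the Dedekind zeta function at $1$. The local mass is $\mu_v(k)=\frac14\sum_\lambda\Delta(\lambda)^{-1}$, summed over the homomorphisms $\lambda:\Gamma_v\to D_4$ that lift to $\wG$ and permute the two diagonals of the square by the character of $k$. The number $\Delta(\lambda)$ is the norm of the local discriminant, taken to be $1$ if $v=\infty$.

Without the embedding condition the count is asymptotic to a multiple of $X$, by Cohen, Diaz y Diaz, and Olivier~\cite{CDO}. With such a condition, the earlier asymptotic formulas known to us concern abelian fields. Fouvry, Luca, Pappalardi, and Shparlinski~\cite{FLPS} and Gaudet and Wong~\cite{GW} counted biquadratic fields that embed in a dihedral or quaternion field of degree $8$. Koymans and Rome~\cite{KR} treated the related condition of weak approximation on the norm one torus for abelian fields, and Macedo~\cite{macedo} showed that this condition has density zero among $D_4$-octic fields. The recent paper~\cite{AGMST} studies octic $D_8$-fields containing $\Q(i)$, and so concerns the number of solutions of embedding problems rather than the number of solvable ones. We know of no earlier determination of even the order of magnitude in Theorems~\ref{T:1}, \ref{T:3}, or~\ref{T:4}.

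Theorem~\ref{T:1} comes from a relative count that holds for a much larger class of groups. For $g\in G$, let $\ind(g)$ be $n$ minus the number of cycles of $g$, and let $a$ be the least index of a nontrivial element. Call $(G,\wG)$ \emph{admissible} if
\begin{itemize}
\item the elements of index $a$ form one conjugacy class $\cC$ of commuting involutions, and
\item the preimage in $\wG$ of $M=\langle\cC\rangle$ is non-abelian.
\end{itemize}
For applications to trace forms, we also fix $u\in\Q^*$ and $\beta\in\Br(\Q)[2]$ and put
$$
\ob(\varphi)=\varphi^*\xi+(u,\Delta_\varphi)+\beta\in\Br(\Q)[2]\,.
$$
The embedding problem is the case $u=1$, $\beta=0$.

Let $\rho:\Gamma\to G/M$ be a surjection that lifts to $G$. It makes $M$ a $\Gamma$-module. Let $S$ consist of $\infty$, $2$, and the primes at which $\rho$ ramifies, $u$ is not a unit, or $\beta$ is nonzero. Let $q$ be the product of the primes in $S$, and let $h(\rho)$ be the number of classes in $H^1(\Q,M)$ unramified outside $S$. Finally, put $D(\rho)=\prod_{p\in S}D_p$, where $D_p$ is the least value of $\Delta(\lambda)$ over the lifts $\lambda:\Gamma_p\to G$ of $\rho$.

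\begin{theorem}\label{T:relative}
Let $(G,\wG)$ be admissible, let $X\geq D(\rho)$, and put $Y=(X/D(\rho))^{1/a}$. The number of surjective lifts $\varphi:\Gamma\to G$ of $\rho$ with $|\Delta_\varphi|\leq X$ and $\ob(\varphi)=0$ is
$$
N_\rho(X)=c(\rho)\frac{Y}{(\log 2Y)^{1/2}}+O\left(h(\rho)\,q^\eps\frac{Y}{(\log 2Y)^{3/2}}\right).
$$
The constant $c(\rho)\ll q^\eps$ is given by (\ref{E:constant}). It is positive if and only if some lift of $\rho$ has $\ob(\varphi)=0$. The implied constants do not depend on $\rho$.
\end{theorem}

The uniformity in $\rho$ allows us to sum over all $\rho$ in the following cases.

\begin{theorem}\label{T:3}
Let $G$ be one of the following groups.
\begin{enumerate}
\item[(i)] $C_2\wr H\leq S_{2m}$, where $m\geq2$, the group $H\leq S_m$ is transitive, and there are $O(Z^{3/2})$ fields of degree $m$ with group $H$ and $|\Delta|\leq Z$. Here $a=1$ and $M=C_2^m$.
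\item[(ii)] $A_4$ acting on the cosets of $C_2$, or $S_4$ acting on the cosets of $C_4$. Here $a=2$ and $M=V_4$.
\end{enumerate}
Let $\wG$ be any double cover in which the preimage of $M$ is non-abelian. The number of surjections $\varphi:\Gamma\to G$ with $|\Delta_\varphi|\leq X$ and $\ob(\varphi)=0$ is
\begin{equation}\label{E:total}
\left(\sqrt a\sum_\rho\frac{c(\rho)}{D(\rho)^{1/a}}\right)\frac{X^{1/a}}{(\log X)^{1/2}}+O\left(\frac{X^{1/a}}{(\log X)^{3/2}}\right).
\end{equation}
The leading constant is positive as soon as one surjection has $\ob(\varphi)=0$.
\end{theorem}

The hypothesis in (i) holds if $m\leq5$ (see~\cite{schmidt,bhargava}), if $H$ is nilpotent (see~\cite{alberts}), or if $H$ acts regularly (see~\cite{EV}). Case (ii) includes the covers $\mathrm{SL}_2(\mathbb F_3)$ and $\mathrm{GL}_2(\mathbb F_3)$.

Our last result concerns quartic fields of all Galois types.

\begin{theorem}\label{T:4}
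For large $X$, the number of quartic fields with $|\Delta_K|\leq X$ that are generated by a root of some $x^4+bx+c\in\Q[x]$ is $\asymp X(\log X)^{-1/2}$.
\end{theorem}

We detect solvability by a character sum and separate small from large divisors, following Heath-Brown~\cite{HB} and Friedlander and Iwaniec~\cite{FI}. We do this directly in Galois cohomology, with the Poisson formula of Alberts and O'Dorney~\cite{AO}, so no explicit formula for the obstruction is needed. Summing over the quotient $G/M$ is the method of~\cite{CDO,kluners,ALOWW}.

\section{Initial setup}\label{S:initial}

Until the end of \S\ref{S:relative} we fix an admissible pair and a surjection $\rho$. Implied constants may depend on $G$, $\wG$, $u$, $\beta$, and $\eps$, but never on $\rho$. We write cohomology groups additively. For a finite set of places $P\supseteq S$, the symbol $H^1_P$ denotes the global classes unramified outside $P$. For each prime $p$, fix $\Fr_p,\tau_p\in\Gamma_p$ lifting the Frobenius and a generator of tame inertia.

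The group $M$ is an elementary abelian normal $2$-subgroup of $G$. Commutators in $\wG$ give a $G$-invariant alternating pairing $[\,\cdot\,,\cdot\,]:M\times M\to\{\pm1\}$, and hence a map of $\Gamma$-modules
$$
\iota:M\to M^*=\Hom(M,\{\pm1\})\,,\qquad x\mapsto[x,\cdot\,]\,.
$$
The pairing is nontrivial and $M$ is generated by the single class $\cC$. Therefore
\begin{equation}\label{E:iota}
\iota(\sigma)\text{ is nontrivial for every }\sigma\in\cC\,.
\end{equation}
In particular $m=|\cC|\geq2$.

Since $\rho$ is onto, $\Gamma$ acts transitively on $\cC$. Fix $\sigma_1\in\cC$ and let $k$ be the fixed field of its stabilizer $\Gamma_k$. This field has degree $m$ and is unramified outside $S$, so $|\Delta_k|\ll q^{O(1)}$. For $p\notin S$, the degree one primes $\fp\mid p$ of $k$ correspond bijectively to the elements $\sigma_\fp\in\cC$ fixed by $\Fr_p$.

A class $t\in H^1(\Q,M^*)$ gives a character $\chi_t:\Gamma_k\to\{\pm1\}$ by $\chi_t(\gamma)=t(\gamma)(\sigma_1)$. If $t$ is unramified at $p\notin S$, the cocycle relation gives
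\begin{equation}\label{E:chi}
\chi_t(\fp)=t(\Fr_p)(\sigma_\fp)
\end{equation}
for every degree one prime $\fp\mid p$. Let $\cB$ be the group of those $t$ for which $\chi_t$ is trivial.

\begin{lemma}\label{L:B}
We have $|\cB|\ll1$, and every class in $\cB$ is unramified outside $S$. If $P$ is obtained by adding $j$ primes to $S$, then $H^1_P(M)$ and $H^1_P(M^*)$ have order $\ll q^{O(1)}|M|^j$.
\end{lemma}

\begin{proof}
For $\gamma\in\ker\rho$ and $g\in\Gamma$ we have $\chi_t(g^{-1}\gamma g)=t(\gamma)(g\sigma_1)$. The elements $g\sigma_1$ generate $M$, so each $t\in\cB$ is trivial on $\ker\rho$. It is therefore inflated from $H^1(G/M,M^*)$, which proves the first sentence.

Let $F$ be the field cut out by $\rho$. Restriction to $F$ has bounded kernel on $H^1(\Q,M)$ and on $H^1(\Q,M^*)$. The field $F$ has $\ll|\Cl(F)|\,2^{O(|S|)}\ll q^{O(1)}$ quadratic characters unramified outside $S$, and this settles the case $j=0$. Each further prime $p$ allows at most $|M|$ values at $\tau_p$.
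\end{proof}

\section{Counting lifts of a fixed quotient}

In this section we describe the lifts of $\rho$ and express the number of those with $\ob(\varphi)=0$ as a sum of signs.

\subsection{Parametrizing lifts}\label{S:param}

Let $\cL$ be the set of lifts $\Gamma\to G$ of $\rho$, taken up to conjugation by $M$. Each class contains $|M|/|H^0(\Q,M)|$ lifts. Multiplying a lift by a cocycle makes $\cL$ a torsor under $H^1(\Q,M)$. In the same way, the classes of local lifts form a torsor $\cL_v$ under $H^1(\Q_v,M)$. For $\lambda\in\cL_v$, let $e_v(\lambda)=\pm1$ be the invariant of $\ob(\lambda)\in\Br(\Q_v)[2]$. For $\varphi\in\cL$ we have
\begin{equation}\label{E:reciprocity}
\prod_ve_v(\varphi)=1\,,
\end{equation}
and $\ob(\varphi)=0$ if and only if every factor equals $1$.

Let $p\notin S$ and $\lambda\in\cL_p$. Inertia maps into the $2$-group $M$, so $\lambda$ is tame. The element $\sigma=\lambda(\tau_p)\in M$ is fixed by $\Fr_p$, and $\Delta(\lambda)=p^{\ind(\sigma)}$. For each $\sigma$ fixed by $\Fr_p$, the classes with $\lambda(\tau_p)=\sigma$ form one orbit of $H^1_{\mathrm{ur}}(\Q_p,M)$, a group of order $|H^0(\Q_p,M)|$. We call $\lambda$ \emph{simple} if $\sigma\in\cC$. This word is used only for $p\notin S$.

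\begin{lemma}\label{L:local}
Let $p\notin S$ and $\lambda\in\cL_p$. If $\lambda$ is unramified, then $e_p(\lambda)=1$. In general, for $y\in H^1_{\mathrm{ur}}(\Q_p,M)$ we have
$$
e_p(\lambda+y)=e_p(\lambda)\,[y(\Fr_p),\lambda(\tau_p)]\,.
$$
In particular, $e_p$ has mean zero on the orbit of a simple class.
\end{lemma}

\begin{proof}
Choose preimages $\tilde g,\tilde\sigma\in\wG$ of $\lambda(\Fr_p)$ and $\sigma=\lambda(\tau_p)$. Since $p$ is odd, the sign $\tilde g\tilde\sigma\tilde g^{-1}\tilde\sigma^{-p}$ does not depend on these choices, and any lift of $\lambda$ to $\wG$ is tame. By the presentation of the tame Galois group, a lift exists exactly when this sign is $1$. Also $\beta$ vanishes at $p$ and $u$ is a $p$-adic unit, so
$$
e_p(\lambda)=\tilde g\tilde\sigma\tilde g^{-1}\tilde\sigma^{-p}\left(\frac up\right)^{\ind(\sigma)}.
$$
This equals $1$ when $\sigma=1$. Adding $y$ leaves $\sigma$ unchanged and multiplies $\lambda(\Fr_p)$ by $y(\Fr_p)$, which gives the formula. The last assertion follows from (\ref{E:iota}).
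\end{proof}

We next record the duality statements that we need. Let $\langle\,\cdot\,,\cdot\,\rangle_v$ be the local Tate pairing between $H^1(\Q_v,M)$ and $H^1(\Q_v,M^*)$, with values $\pm1$. For $p\notin S$ the two unramified subgroups are exact annihilators of each other, and
\begin{equation}\label{E:tate}
\langle x,t\rangle_p=t(\Fr_p)(x(\tau_p))\qquad\text{if $t$ is unramified.}
\end{equation}
The Poitou--Tate sequence (Theorem~8.6.10 of~\cite{NSW}) has the following consequence.

\medskip
\noindent\textbf{(PT)} \emph{Let $P\supseteq S$ be finite. For $p\notin P$ let $\sigma_p\in M$ be fixed by $\Fr_p$, with $\sigma_p=1$ for almost all $p$. Suppose that $\prod_{p\notin P}t(\Fr_p)(\sigma_p)=1$ for all $t\in H^1_P(M^*)$. Then some $y\in H^1(\Q,M)$ is trivial at every $v\in P$ and has $y(\tau_p)=\sigma_p$ for all $p\notin P$.}
\medskip

Choose base points $\lambda_v^0\in\cL_v$ that are unramified for all $v\notin S$, and put $\theta(t)=\prod_v\langle\varphi-\lambda_v^0,t\rangle_v$ for $\varphi\in\cL$. By reciprocity this sign does not depend on $\varphi$. For a function $f_v$ on $\cL_v$, define
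$$
\hat f_v(t)=\frac1{|H^0(\Q_v,M)|}\sum_{\lambda\in\cL_v}f_v(\lambda)\langle\lambda-\lambda_v^0,t\rangle_v\,.
$$
Suppose that almost every $f_p$ is the indicator function of the unramified classes. After translating by an element of $\cL$, the Poisson formula of~\cite[\S2]{AO} reads
\begin{equation}\label{E:poisson}
\sum_{\varphi\in\cL}\prod_vf_v(\varphi)=\frac{|H^0(\Q,M)|}{|H^0(\Q,M^*)|}\sum_{t\in H^1(\Q,M^*)}\theta(t)\prod_v\hat f_v(t)\,.
\end{equation}

\subsection{A formula for the number of unobstructed lifts}

For $\varphi\in\cL$, put $\|\varphi\|=(|\Delta_\varphi|/D(\rho))^{1/a}$. This is a product of local factors $\|\varphi\|_v\geq1$. Let $\nu(\varphi)$ be the product of the primes at which $\varphi$ is simple, and let $r(\varphi)$ be the product of the other ramified primes outside $S$. Then $\|\varphi\|\geq\nu(\varphi)r(\varphi)^{1+1/a}$. At most $h(\rho)m^{\omega(\nu)}|M|^{\omega(r)}$ classes have given values of $\nu$ and $r$. Summing over these values, we obtain for $Y,R,Z\geq1$
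\begin{align}
\label{E:crude1}
\#\{\varphi\in\cL:\|\varphi\|\leq Y,\ r(\varphi)\geq R\}&\ll h(\rho)\,Y(\log2Y)^{m-1}R^{-\frac1{2a}}\,,\\
\label{E:crude2}
\#\{\varphi\in\cL:\|\varphi\|\leq Y,\ \nu(\varphi)\leq Z\}&\ll h(\rho)\,Z^2\,Y^{1-\frac1{2a+2}}\,.
\end{align}

Let $w(\varphi)=2^{-\omega(\nu(\varphi))}$ if $e_v(\varphi)=1$ at every place where $\varphi$ is not simple, and let $w(\varphi)=0$ otherwise. Write $e_d=\prod_{p\mid d}e_p$. For $T\geq2$, define
$$
U_d=\sum_{\substack{\|\varphi\|\leq Y\\ d\mid\nu(\varphi)}}w(\varphi)e_d(\varphi)\,,
\qquad
V=\sum_{\|\varphi\|\leq Y}w(\varphi)\sum_{\substack{dd'=\nu(\varphi)\\T<d<d'}}e_{d'}(\varphi)\,.
$$

\begin{lemma}\label{L:formula}
With $X$ and $Y$ as in Theorem~\ref{T:relative},
$$
N_\rho(X)=\frac{2|M|}{|H^0(\Q,M)|}\Bigg(\sum_{d\leq T}U_d+V\Bigg)+O\left(h(\rho)\,T^4\,Y^{1-\frac1{2a+2}}\right).
$$
\end{lemma}

\begin{proof}
Each class contributes $O(1)$ to either side, so by (\ref{E:crude2}) we may ignore those with $\nu=\nu(\varphi)\leq T^2$. Every remaining $\varphi$ is surjective. Indeed, its image meets $\cC$ and maps onto $G/M$, so it contains $\cC$ and hence $M$.

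Expanding $\prod_{p\mid\nu}\frac12(1+e_p)$ shows that the indicator function of $\ob(\varphi)=0$ is $w(\varphi)\sum_{d\mid\nu}e_d(\varphi)$. If $w(\varphi)\neq0$, then (\ref{E:reciprocity}) gives $e_d(\varphi)=e_{\nu/d}(\varphi)$. We now pair $d$ with $\nu/d$ and distinguish whether the smaller of the two exceeds $T$.
\end{proof}

\section{Two estimates for character sums}

The first lemma of this section will be applied to $U_d$ and the second to $V$. In both, $k$ may be any number field of degree $m\geq2$, and the implied constants depend on $k$ only through $m$.

\begin{lemma}\label{L:LSD}
Let $\chi$ be a character of $\Gamma_k$ with $\chi^2=1$. Let $E/k$ be the extension it cuts out, and put $Q=|\Delta_E|$. Write $L(s,\chi)^{1/2}=\sum_{j\geq1}b_\chi(j)j^{-s}$, and let $Z\geq1$. If $\chi\neq1$, then for each fixed $J$,
$$
\sum_{j\leq Z}b_\chi(j)\ll Q^\eps Z(\log2Z)^{-J}\,.
$$
If $\chi=1$, then
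$$
\sum_{j\leq Z}b_\chi(j)=\left(\frac{\zeta_k^*(1)}{\pi}\right)^{1/2}\frac{Z}{(\log2Z)^{1/2}}+O\left(\frac{Q^\eps Z}{(\log2Z)^{3/2}}\right).
$$
\end{lemma}

\begin{proof}
This is the Landau--Selberg--Delange method, keeping track of $Q$. It is enough to obtain $Q^{O(\eps)}$ in place of $Q^\eps$. The coefficients are bounded by the $m$-fold divisor function, and $\zeta_k^*(1)\ll Q^\eps$. Both claims are therefore trivial if $\log Z\ll Q^{4\eps}$. We assume that $Z$ is large and that $\log Z\geq Q^{4\eps}$.

By the classical zero-free region~\cite{LO}, the function $\zeta_E$ has at most one zero with $\Re s\geq1-c/\log(Q(|\Im s|+3))$, and such a zero is real. If $c=c(m)$ is small, Stark~\cite{stark} showed that it is a zero of the zeta function of a quadratic subfield of $E$. By Siegel's theorem, there is thus a small $c_\eps>0$ such that $\zeta_E$, and hence $L(s,\chi)$, has no zeros in
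$$
\Re s\geq1-\frac{\kappa}{\log(|\Im s|+3)}\,,\qquad\kappa=c_\eps Q^{-\eps}\geq c_\eps(\log Z)^{-1/4}\,.
$$
In this region the convexity bound gives $L(s,\chi)\ll(Q(|\Im s|+3))^\eps$, with an extra factor $1+|s-1|^{-1}$ if $\chi=1$.

Apply Perron's formula truncated at height $T_0=\exp((\log Z)^{1/4})$, and move the contour to $\Re s=1-\kappa/(2\log(T_0+3))$. If $\chi=1$, add a loop along the real axis around $s=1$. The truncation error and all parts of the contour other than the loop contribute $O(Q^{O(\eps)}ZT_0^{-1/3})$. This proves the first claim. On the loop, Cauchy's estimate in the disc $|s-1|\leq\kappa/2$ gives
$$
s^{-1}\zeta_k(s)^{1/2}=(s-1)^{-1/2}\left(\zeta_k^*(1)^{1/2}+O(Q^{2\eps}|s-1|)\right).
$$
Hankel's formula now gives the second claim.
\end{proof}

For the next lemma we quote Lemma~2 of McGown and Tucker~\cite{MT}, which rests on work of Lowry-Duda, Taniguchi, and Thorne~\cite{LTT}. If $\chi$ is a nonprincipal ray class character of $k$ modulo $\mathfrak m$, with conductor $\mathfrak f$, then for $Z\geq2$,
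\begin{equation}\label{E:MT}
\sum_{\Nm\fc\leq Z}\chi(\fc)\ll\tau(\mathfrak m)\,(\Nm\mathfrak f\,|\Delta_k|)^{\frac1{m+1}}Z^{1-\frac2{m+1}}(\log Z)^{m-1}\,,
\end{equation}
where $\tau(\mathfrak m)$ is the number of divisors of $\mathfrak m$. We turn this into a bilinear estimate by the familiar device of lengthening one variable with H\"older's inequality (compare~\cite{FIMR}).

\begin{lemma}\label{L:bilinear}
Let $\ell=2m+2$, let $2\leq Z_1\leq Z_2$, and put $Z=(2Z_2)^\ell$. Let $q_0$ be a positive integer, and let $\mathcal A$ be a set of ideals of norm at most $2Z_1$. For $\fa\in\mathcal A$, let $\psi_\fa$ be a completely multiplicative function on ideals with values in $\{0,\pm1\}$. Suppose that whenever $\Nm\fa\neq\Nm\fa'$, the product $\psi_\fa\psi_{\fa'}$ agrees on ideals of norm at most $Z$ with a nonprincipal ray class character modulo $q_0\Nm\fa\Nm\fa'$. Then, for any coefficients $|z_\fb|\leq1$,
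$$
\sum_{\fa\in\mathcal A}\Bigg|\sum_{\Nm\fb\leq2Z_2}z_\fb\psi_\fa(\fb)\Bigg|\ll q_0|\Delta_k|\,Z_1^{1-\frac1{2\ell}}Z_2\,(\log2Z_2)^{O(1)}\,.
$$
\end{lemma}

\begin{proof}
Call the left side $W$. We suppress powers of $\log2Z_2$, and we use throughout that the number of ideals of a given norm is at most the $m$-fold divisor function. The $\ell$-th power of the inner sum is $\sum_{\Nm\fc\leq Z}z'_\fc\psi_\fa(\fc)$, where $z'_\fc$ does not depend on $\fa$ and $\sum|z'_\fc|^2\ll Z$. By H\"older's inequality, there are numbers $\alpha_\fa$ of modulus $1$ such that
$$
W^\ell\ll Z_1^{\ell-1}\sum_{\Nm\fc\leq Z}z'_\fc\sum_\fa\alpha_\fa\psi_\fa(\fc)\,.
$$
Cauchy--Schwarz then gives
$$
W^{2\ell}\ll Z_1^{2\ell-2}Z\sum_{\fa,\fa'}\Bigg|\sum_{\Nm\fc\leq Z}\psi_\fa(\fc)\psi_{\fa'}(\fc)\Bigg|\,.
$$
The pairs with $\Nm\fa=\Nm\fa'$ contribute $\ll Z_1Z$ to the last sum. By (\ref{E:MT}), each of the $\ll Z_1^2$ other pairs contributes $\ll q_0|\Delta_k|Z_1^2ZZ_2^{-4}$. Hence $W^{2\ell}\ll q_0|\Delta_k|Z_1^{2\ell-1}Z^2$, as required.
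\end{proof}

\section{Proof of Theorem~\ref{T:relative}}\label{S:relative}

Put $L=\log2Y$. We first treat the range in which $Y$ is large and
\begin{equation}\label{E:range}
q\leq L^{1/\eps}\,.
\end{equation}
In this range $h(\rho)$ and $|\Delta_k|$ are $\ll L^{O(1)}$, by Lemma~\ref{L:B} and \S\ref{S:initial}. Exponents written $O(1)$ may depend on $\eps$, but not on $T$.

\subsection{Large divisors}

We claim that
\begin{equation}\label{E:V}
V\ll YL^{-2}+YL^{O(1)}T^{-\frac1{2\ell}}\,.
\end{equation}
Each $\varphi$ contributes at most $1$ to $|V|$. By (\ref{E:crude1}), at the cost of $O(YL^{-2})$ we may assume that $r(\varphi)\leq L^{O(1)}$. Fix $r=r(\varphi)$, let $P$ consist of $S$ and the primes dividing $r$, and fix the class of $\varphi$ in $\cL_v$ for each $v\in P$. There are $L^{O(1)}$ choices, and we need only consider those with $e_v=1$ on $P$. Let $\cL'\subseteq\cL$ be the set of all classes with these local components.

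Below, $\fa$ and $\fb$ denote ideals of $k$ whose norms are squarefree and prime to $qr$. Let $I=\bigoplus_{p\notin P}M^{\Fr_p}$, written additively. An ideal $\fa$ determines the element $[\fa]\in I$ with components $\sigma_\fp$ for $\fp\mid\fa$. For a lift or a cohomology class $x$, put $\partial x=(x(\tau_p))_{p\notin P}\in I$. Our part of $V$ is then
\begin{equation}\label{E:Vpart}
\sum_{\substack{T<\Nm\fa<\Nm\fb\leq Y'/\Nm\fa\\(\Nm\fa,\Nm\fb)=1}}2^{-\omega(\fa)-\omega(\fb)}\sum_{\substack{\varphi\in\cL'\\\partial\varphi=[\fa]+[\fb]}}e_{\Nm\fb}(\varphi)\,,
\end{equation}
where $Y'\leq Y$ depends only on the local components that we fixed.

Sort the ideals $\fa$ according to the character $t\mapsto\chi_t(\fa)$ of $H^1_P(M^*)$. By Lemma~\ref{L:B} there are $L^{O(1)}$ classes, and we fix a nonempty one. It contains an ideal $\fa_0$ whose norm has no prime factor up to $(2Y)^\ell$. To see this, start from any member, and use Chebotarev's theorem to replace each prime factor by a large degree one prime on which all the $\chi_t$ take the same values. The size of $\fa_0$ will not enter any estimate.

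By (\ref{E:chi}) and (PT), for each $\fa$ in the class there is a $y_\fa\in H^1(\Q,M)$, trivial at all places of $P$, with $\partial y_\fa=[\fa]+[\fa_0]$. This class is unramified at the primes dividing $\Nm\fb$. Substituting $\varphi=\varphi'+y_\fa$ and applying Lemma~\ref{L:local}, we find that the inner sum in (\ref{E:Vpart}) equals
$$
\chi_{\iota y_\fa}(\fb)\sum_{\substack{\varphi'\in\cL'\\\partial\varphi'=[\fa_0]+[\fb]}}e_{\Nm\fb}(\varphi')\,.
$$
The new sum does not depend on $\fa$, and it has at most $h(\rho)$ terms.

Define $\psi_\fa(\fc)=\chi_{\iota y_\fa}(\fc)$ if $\fc$ is prime to $qr\Nm\fa\Nm\fa_0$, and $\psi_\fa(\fc)=0$ otherwise. This absorbs the coprimality condition in (\ref{E:Vpart}). We check the hypothesis of Lemma~\ref{L:bilinear} with $q_0=qr$.

The class $t=\iota(y_\fa+y_{\fa'})$ is trivial at the places of $P$, including $2$ and $\infty$. Since $[\fa_0]$ cancels, it ramifies only at primes dividing $\Nm\fa\Nm\fa'$, and there tamely. On ideals of norm at most $(2Y)^\ell$, the product $\psi_\fa\psi_{\fa'}$ is therefore the ray class character modulo $qr\Nm\fa\Nm\fa'$ induced by $\chi_t$. Suppose that $\Nm\fa\neq\Nm\fa'$. Then some prime $p$ divides exactly one of the two norms, and $t(\tau_p)=\iota(\sigma)$ for some $\sigma\in\cC$. By (\ref{E:iota}), the class $t$ ramifies at $p$. Lemma~\ref{L:B} shows that $t\notin\cB$, so $\chi_t$ is nonprincipal.

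Split (\ref{E:Vpart}) into $O(L^2)$ ranges $Z_1<\Nm\fa\leq2Z_1$, $Z_2<\Nm\fb\leq2Z_2$, with $T\leq Z_1\leq Z_2$ and $Z_1Z_2\leq Y$. For each $\fa$, the norm of $\fb$ runs over an interval of integers. The indicator function of this interval is $j\mapsto\int_0^1g_\fa(x)e^{2\pi ijx}\,dx$, where $g_\fa(x)\ll\min(Z_2,\,1/\sin\pi x)$ uniformly in $\fa$. We may therefore remove the dependence of the interval on $\fa$ at the cost of a factor $O(L)$. Lemma~\ref{L:bilinear} now bounds each range by $YL^{O(1)}T^{-1/(2\ell)}$, which proves (\ref{E:V}).

We now fix $T$ to be a sufficiently large power of $L$. Then $V$ and the error term of Lemma~\ref{L:formula} are both $O(YL^{-2})$.

\subsection{Small divisors}

Let $d\leq T$ be squarefree and prime to $q$; otherwise $U_d=0$. For $p\mid d$, put $f_p(\lambda)=\frac12e_p(\lambda)p^{-s}$ if $\lambda$ is simple, and $f_p(\lambda)=0$ if not. At all other places, put
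$$
f_v(\lambda)=\begin{cases}
\frac12\|\lambda\|_v^{-s}&\text{if $\lambda$ is simple,}\\
\|\lambda\|_v^{-s}&\text{if $\lambda$ is not simple and $e_v(\lambda)=1$,}\\
0&\text{otherwise.}
\end{cases}
$$
The left side of (\ref{E:poisson}) is then the Dirichlet series whose coefficients, summed up to $Y$, give $U_d$.

We compute the transforms. For $v\in S$, the transform $\hat f_v(t)$ is a sum of $O(1)$ terms $O(1)\eta^{-s}$ with $\eta\geq1$. For $p\nmid qd$, let $R_p$ be the contribution of the ramified classes that are not simple. It is a sum of $O(1)$ terms $O(1)p^{-js/a}$ with $j\geq a+1$. On the remaining classes $f_p$ is invariant under $H^1_{\mathrm{ur}}(\Q_p,M)$. By (\ref{E:chi}) and (\ref{E:tate}), we obtain for $p\nmid qd$
$$
\hat f_p(t)=\begin{cases}
1+\frac12\sum_{\Nm\fp=p}\chi_t(\fp)p^{-s}+R_p&\text{if $t$ is unramified at $p$,}\\
R_p&\text{if $t$ is ramified at $p$.}
\end{cases}
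$$
For $p\mid d$ we have $\hat f_p(t)=O(1)p^{-s}$. By the last assertion of Lemma~\ref{L:local}, this vanishes if $t$ is unramified at $p$. In particular, \emph{classes in $\cB$ contribute only when $d=1$}.

Let $r_t$ be the product of the primes $p\nmid qd$ at which $t$ ramifies, and put $s_0=1-\frac1{4a+4}$. Comparing Euler factors, we find that
$$
\prod_v\hat f_v(t)=L(s,\chi_t)^{1/2}F_{d,t}(s)\,,\qquad F_{d,t}(s)=\sum_\eta\frac{g_{d,t}(\eta)}{\eta^s}\,,
$$
where $\eta$ runs over the $a$-th roots of positive integers and
\begin{equation}\label{E:F}
\sum_\eta|g_{d,t}(\eta)|\,\eta^{-s_0}\ll(qdr_t)^\eps\,r_t^{-1-\frac3{4a}}\,.
\end{equation}
Here we used $2s_0>1$ and $(1+\frac1a)s_0=1+\frac3{4a}$. By Lemma~\ref{L:B}, the number of $t$ with $r_t=r$ is $\ll q^{O(1)}(dr)^\eps$.

To justify (\ref{E:poisson}) for these $f_v$, first replace $f_p$ by the indicator function of the unramified classes for all $p>z$. The bounds just given allow us to let $z\to\infty$ by dominated convergence when $\Re s>1$. Comparing coefficients yields
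\begin{equation}\label{E:U}
U_d=\frac{|H^0(\Q,M)|}{|H^0(\Q,M^*)|}\sum_t\theta(t)\sum_{\eta\leq Y}g_{d,t}(\eta)\sum_{j\leq Y/\eta}b_{\chi_t}(j)\,.
\end{equation}

We apply Lemma~\ref{L:LSD}, in which $Q\ll(qdr_t)^{O(1)}$. For $1\leq\eta\leq Y$ and fixed $J$,
$$
\eta^{-1}(\log(2Y/\eta))^{-J}\ll\eta^{-s_0}L^{-J}\,.
$$
By (\ref{E:F}), the classes $t\notin\cB$ therefore contribute $\ll q^{O(1)}T^2YL^{-J}$ to $\sum_{d\leq T}U_d$. This is $O(YL^{-2})$ once $J$ is large.

For $t\in\cB$ we have $d=r_t=1$. We use in addition that, for $1\leq\eta\leq Y$,
$$
\eta^{-1}(\log(2Y/\eta))^{-1/2}=\eta^{-1}L^{-1/2}+O(\eta^{-s_0}L^{-3/2})\,,
$$
and we complete the sum over $\eta$ by (\ref{E:F}). The sum over $\eta$ in (\ref{E:U}) becomes
$$
\left(\frac{\zeta_k^*(1)}\pi\right)^{1/2}F_{1,t}(1)\,\frac Y{L^{1/2}}+O\left(\frac{q^\eps Y}{L^{3/2}}\right).
$$
By Lemma~\ref{L:formula}, the asymptotic formula holds in the range (\ref{E:range}) with
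\begin{equation}\label{E:constant}
c(\rho)=\frac{2|M|}{|H^0(\Q,M^*)|}\left(\frac{\zeta_k^*(1)}\pi\right)^{1/2}\sum_{t\in\cB}\theta(t)F_{1,t}(1)\,.
\end{equation}
Moreover $c(\rho)\ll q^\eps$, by (\ref{E:F}) and Lemma~\ref{L:B}.

If $Y$ is bounded or (\ref{E:range}) fails, then $L\ll q^\eps$. By (\ref{E:crude1}) with $R=1$, both $N_\rho(X)$ and the main term are then $\ll h(\rho)q^{(m+1)\eps}YL^{-3/2}$. After renaming $\eps$, the formula holds for all $Y\geq1$.

\subsection{Positivity of the constant}

If no lift has $\ob(\varphi)=0$, the formula forces $c(\rho)=0$. Suppose conversely that $\ob(\varphi_1)=0$. Take $d=1$ and $s=1$ above. Then each $f_v$ is nonnegative and $f_v(\varphi_1)>0$. Thus $F_{1,0}(1)$ is an absolutely convergent product of positive factors, and so is positive.

Choose $\lambda_v\in\cL_v$ independently at random, with probabilities proportional to $f_v$. For $p\notin S$, the probability that $\lambda_p$ is ramified but not simple is less than $1$ and is $O(p^{-1-1/a})$. So almost surely this happens for only finitely many $p$. At all other $p\notin S$, equations (\ref{E:chi}) and (\ref{E:tate}) give $\langle\lambda_p-\lambda_p^0,t\rangle_p=1$ for $t\in\cB$. By independence and the definition of $\theta$,
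$$
\sum_{t\in\cB}\theta(t)F_{1,t}(1)=F_{1,0}(1)\cdot\mathbb E\left[\sum_{t\in\cB}\prod_v\langle\lambda_v-\varphi_1,t\rangle_v\right].
$$
The sum in brackets is the sum of a character of $\cB$, so it equals $0$ or $|\cB|$. Let $P$ consist of $S$ and the primes at which $\varphi_1$ ramifies. The sum equals $|\cB|$ whenever $\lambda_v=\varphi_1$ for all $v\in P$ and $\lambda_p$ is simple or unramified for all $p\notin P$. This event has positive probability. Hence $c(\rho)>0$, and Theorem~\ref{T:relative} is proved.

\section{Proof of Theorem~\ref{T:1}}\label{S:proof}

We carry out the sum over $\rho$ for a general admissible pair, since it will be needed again.

\begin{lemma}\label{L:sum}
Let $(G,\wG)$ be admissible, and suppose that for some $\delta>0$,
\begin{equation}\label{E:converge}
\sum_\rho h(\rho)D(\rho)^{\delta-1/a}<\infty\,,
\end{equation}
where $\rho$ runs over the surjections $\Gamma\to G/M$ that lift to $G$. Then the conclusions of Theorem~\ref{T:3} hold for $(G,\wG)$.
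\end{lemma}

\begin{proof}
Write $D=D(\rho)$. Every lift of $\rho$ has $|\Delta_\varphi|\geq D$, so the count is the sum of $N_\rho(X)$ over $D\leq X$. Each prime ramified in $\rho$ divides $D$, so $q\ll D$.

If $D\leq X^{1/2}$, then $\log2Y=\frac1a\log X+O(\log2D)$ and $\log2Y\gg\log X$. Theorem~\ref{T:relative} gives
$$
N_\rho(X)=\frac{\sqrt a\,c(\rho)}{D^{1/a}}\cdot\frac{X^{1/a}}{(\log X)^{1/2}}+O\left(h(\rho)D^{\delta-1/a}\frac{X^{1/a}}{(\log X)^{3/2}}\right).
$$
If $D>X^{1/2}$, then $N_\rho(X)$ and this main term are both
$$
\ll h(\rho)D^{\delta/2-1/a}X^{1/a}\ll h(\rho)D^{\delta-1/a}X^{1/a-\delta/4}\,,
$$
so the same estimate holds. Summing over all $\rho$ gives (\ref{E:total}). The claim about positivity follows from Theorem~\ref{T:relative}, since every $c(\rho)$ is nonnegative.
\end{proof}

Now let $G=D_4$. Then $a=1$, the class $\cC$ consists of the two transpositions, and the maps $\rho$ correspond to quadratic fields $k$. For either choice of $\wG$, the quotient by the center is $D_4$, and the only abelian subgroup of index $2$ is cyclic. The preimage of $M\simeq C_2^2$ is not cyclic, so the pair is admissible.

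The tower formula for discriminants gives $D(\rho)\geq\Delta_k^2$. The module $M$ is induced from $\Gamma_k$. By Shapiro's lemma and Kummer theory,
\begin{equation}\label{E:h}
h(\rho)\ll|\Cl(k)[2]|\cdot2^{O(|S|)}\ll|\Cl(k)[2]|\cdot|\Delta_k|^\eps\,.
\end{equation}
By genus theory this is $\ll|\Delta_k|^{2\eps}$, so (\ref{E:converge}) holds.

We apply Lemma~\ref{L:sum} with $u=1$ and $\beta=0$. Each isomorphism class of $D_4$-quartic fields arises from exactly four surjections $\varphi$, which are conjugate in $D_4$. The center is the only normal subgroup of order $2$ in $\wG$, and every automorphism of $D_4$ lifts to $\wG$. Also, any lift of a surjection is surjective, because $-1$ is a commutator. Hence the field lies in a $\wG$-extension exactly when $\varphi^*\xi=0$. The leading constant is positive because every finite $2$-group is a Galois group over $\Q$ (see Chapter~IX of~\cite{NSW}).

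It remains to identify the constant. Here $t\mapsto\chi_t$ is the Shapiro isomorphism, so $\cB=0$. We have $|M|=4$ and $|H^0(\Q,M^*)|=2$. By Lemma~\ref{L:local}, exactly half of the simple classes at $p$ have $e_p=1$. At $s=1$, it follows that $\hat f_p(0)=D_p\mu_p(k)$ for primes $p\in S$, and that $\hat f_v(0)=\mu_v(k)$ at all other places. By (\ref{E:constant}), the sum $\frac14\sum_\rho c(\rho)/D(\rho)$ equals $C$. This proves Theorem~\ref{T:1}.

\begin{remark}
The implied constants in Theorems~\ref{T:1}--\ref{T:3} are ineffective, because Lemma~\ref{L:LSD} uses Siegel's theorem.
\end{remark}

\section{Proof of Theorem~\ref{T:3}}

By Lemma~\ref{L:sum}, it suffices to check admissibility and (\ref{E:converge}). We use two bounds from~\cite{BSTTTZ}. For a field $k$ of degree $m$ one has $|\Cl(k)[2]|\ll|\Delta_k|^{\frac12-\frac1{2m}+\eps}$, and for a cubic field one has $|\Cl(k)[2]|\ll|\Delta_k|^{0.279}$.

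In case (i), an element that moves a block moves at least four points. So the transpositions of $G$ are the $m$ standard generators of $C_2^m$, and $H$ permutes them transitively. Thus the pair is admissible. The field $k$ has group $H$ and determines $\rho$ up to $O(1)$ choices. As in \S\ref{S:proof}, we have $D(\rho)\geq\Delta_k^2$ and (\ref{E:h}). The sum in (\ref{E:converge}) is therefore
$$
\ll\sum_k|\Delta_k|^{-\frac32-\frac1{2m}+2\delta+\eps}\,,
$$
which converges for small $\delta$ and $\eps$ by the hypothesis on $H$.

In case (ii), consider the action of $S_4$ on the cosets of $C_4$. Double transpositions have cycle type $(2,2,1,1)$, transpositions have type $(2,2,2)$, four-cycles have type $(4,1,1)$, and three-cycles have type $(3,3)$. The indices are $2$, $3$, $3$, and $4$. The action of $A_4$ is the restriction of this one. So in both groups $\cC$ is the class of double transpositions, the pair is admissible, and $k$ is the cubic resolvent field.

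Let $d$ and $f$ be the products of the primes $p>3$ that are partially and totally ramified in $k$, respectively. Then $|\Delta_k|\asymp df^2$, and the indices above give $D(\rho)\geq d^3f^4$. The module $M$ is a direct summand of the module induced from $\Gamma_k$, so (\ref{E:h}) holds again.

By class field theory, the number of $k$ with given $d$ and $f$ is $\ll f^\eps\sum_F|\Cl(F)[3]|$. Here $F$ runs over the $O(1)$ possibilities for $\Q(\sqrt{\Delta_k})$, each of which has $|\Delta_F|\asymp d$. The sum in (\ref{E:converge}) is therefore
$$
\ll\sum_{[F:\Q]\leq2}|\Cl(F)[3]|\cdot|\Delta_F|^{-1.22+3\delta}\sum_{f\geq1}f^{-1.44+4\delta}\,.
$$
By Davenport and Heilbronn~\cite{DH}, the quantity $|\Cl(F)[3]|$ is bounded on average. Hence this converges for small $\delta$, and Theorem~\ref{T:3} follows.

\section{Proof of Theorem~\ref{T:4}}

Let $K$ be a quartic field, and let $Q_K$ be the form $\Tr(x^2)$ on the elements of trace zero. A nonzero isotropic vector $x$ generates $K$, since otherwise $x^2$ would be rational and its trace would be nonzero. By Newton's identities, $K$ is therefore generated by a root of some $x^4+bx+c$ if and only if $Q_K$ is isotropic.

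The full trace form is $\langle1\rangle\perp Q_K$. So $Q_K$ has determinant $\Delta_K$ modulo squares, and it has the same Hasse--Witt invariant $w_2$ as the trace form. The ternary form $Q_K$ is isotropic exactly when $w_2=(-1,-\Delta_K)$; see Chapter~IV of~\cite{serre73}.

Let $\xi$ be the class of the double cover of $S_4$ in which transpositions lift to involutions and double transpositions lift to elements of order $4$. Serre's formula~\cite{serre84} states that $w_2=\varphi^*\xi+(2,\Delta_K)$, where $\varphi:\Gamma\to S_4$ defines $K$. The condition on $K$ is thus
$$
\varphi^*\xi+(-2,\Delta_K)+(-1,-1)=0\,.
$$

Lifts of disjoint transpositions do not commute in this cover, so its restriction to $D_4=C_2\wr C_2$ is admissible. We apply Theorem~\ref{T:3} with $u=-2$ and $\beta=(-1,-1)$. The field $\Q(\sqrt[4]2)$ satisfies the condition. Hence the $D_4$-quartic fields contribute $(C'+o(1))X(\log X)^{-1/2}$ for some $C'>0$. The fields with group $C_4$, $V_4$, or $A_4$ number $O(X^{4/5})$ in all (see~\cite{baily,BSTTTZ}). It remains to bound the number of $S_4$-fields from above.

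Let $p$ be an odd prime with splitting type $(1^211)$ or $(1^22)$ in $K$. Then $K\otimes\Q_p\simeq\Q_p(\sqrt\varpi)\times\Q_p[x]/(x^2-z)$, where $\varpi$ is a uniformizer and $z$ is a unit. The unit $z$ is a square for the first type and a nonsquare for the second. The trace form is $\langle2,2\varpi,2,2z\rangle$, and $\langle2,2\rangle\simeq\langle1,1\rangle$. Witt cancellation gives $Q_K\simeq\langle1,2z,2\varpi\rangle$ over $\Q_p$. This form is isotropic only if $-2z$ is a square. So at each odd $p$ one of the two splitting types, depending only on $p$, is forbidden.

Cho and Kim~\cite[Theorem~7.1]{CK} count $S_4$-fields with prescribed splitting types. For odd squarefree $d$, their theorem shows that the number with $|\Delta_K|\leq X$ having the forbidden type at every $p\mid d$ is
$$
C''X\prod_{p\mid d}\frac{1}{2p\,(1+p^{-1}+2p^{-2}+p^{-3})}+O\left(d^2X^{\frac{143}{144}+\eps}\right),
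$$
where $C''$ is an absolute constant. We apply Selberg's upper bound sieve with the odd primes up to $X^{1/1000}$ and level $X^{1/500}$. The remainder terms total $O(X^{143/144+3/500+\eps})$, and this exponent is less than $1$. The number of $S_4$-fields with no forbidden prime is therefore
$$
\ll X\prod_{2<p\leq X^{1/1000}}\left(1-\frac1{2p}\right)\ll\frac X{(\log X)^{1/2}}\,.
$$
This completes the proof of Theorem~\ref{T:4}.

\begin{remark}
Serre's formula holds in every degree. Taking $u=2$ in Theorem~\ref{T:3}(i) thus counts the $C_2\wr H$-fields whose trace form has any prescribed Hasse--Witt invariant $\beta$. For $S_4$-fields ordered by their quartic discriminant, we have proved only the upper bound $O(X(\log X)^{-1/2})$. We expect it to be sharp, but Theorem~\ref{T:relative} does not apply, since the transpositions of $S_4$ do not all commute.
\end{remark}

\end{document}
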